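\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\List}{\operatorname{List}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\wisc}{\textsc{wisc}}
\newcommand{\rank}{\textsc{rank}}
\newcommand{\rec}{\textsc{rec}}
\newcommand{\classical}{\textsc{classical}}

\title{Initial Algebras for Symmetric Containers Without Choice}
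\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric containers describe operations whose arguments can be permuted,
such as the constructor for unordered countably branching trees. Their
initial algebras are known to exist in classical ZF, and in toposes with
universes that satisfy the weak choice principle WISC. We prove that they
cannot be constructed in the logic of toposes, even with excluded middle:
in some Boolean topos with natural number object, the functor defining
unordered trees has no fixed point. The proof uses no large cardinals and
shows that uncountably many iterations of the power set may be needed. In
the other direction we prove, intuitionistically and with no form of
choice, that all these initial algebras exist if the power set can be
iterated along well-founded relations and a weakening of the Bourbaki--Witt
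principle holds. In particular they exist in every cocomplete topos. This
settles one problem of Swan. It settles a second for sheaf and realizability
models of IZF, but not for IZF itself.
\end{abstract}

\section{Introduction}

A \emph{symmetric container}~\cite{Gylterud} consists of a small groupoid
$\mathbf{A}$ of operation symbols and a functor $B:\mathbf{A}\to\Set$ giving
their arities. It determines an endofunctor on $\Set$,
\[
  S_{\mathbf{A},B}(X)=\colim_{a\in\mathbf{A}}X^{B(a)}.
\]
For instance, each group $\Gamma$ of permutations of $\Nat$ gives the functor
\begin{equation}\label{eq:trees}
  T_\Gamma(X)=1+X^{\Nat}/\Gamma .
\end{equation}
When $\Gamma$ is the group $\Sym$ of all permutations, an initial algebra for
$T_\Gamma$ is the set of \emph{unordered countably branching trees}, a
standard first example of an infinitary quotient inductive
type~\cite{ACDKF,FPS}. The group $\Fin$ of permutations that move only
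finitely many numbers gives Swan's \emph{weakly unordered}
trees~\cite{Swan}.

Given countable choice, these algebras are quotients of the W-type of ordered
trees. Without it, a sequence of equivalence classes need not lift to a
sequence of ordered trees, and the quotient may fail to be an algebra. Two
ways round this are known. Pitts and Steenkamp~\cite{PS} use inflationary
iteration to obtain initial algebras for all symmetric containers in any
topos with universes that satisfies \wisc, the axiom of weakly initial sets
of covers~\cite{BM}. Swan uses no choice at all. He builds on the theorem of
Jech~\cite{JechHC}, extended by Holmes~\cite{Holmes}, that the hereditarily
countable sets form a set.

\begin{theorem}[\classical; Swan~\cite{Swan}]\label{thm:swan}
It is provable in ZF that every image preserving equational theory
(Definition~\ref{def:ip}) has an initial algebra. In particular, so does
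every symmetric container.
\end{theorem}

The proof depends on the ordinals being linearly ordered, and on Replacement.
Swan asked whether the theorem holds in intuitionistic set theory IZF. For
the semantics of type theory one would also like to know whether it holds in
every topos with natural number object, as the existence of W-types does.
The known obstruction does not help with either question. Blass~\cite{Blass}
found an infinitary equational theory with no initial algebra in Gitik's
model of ZF~\cite{Gitik}; see also~\cite[section~9]{LS}. But that model needs
large cardinals, and by Theorem~\ref{thm:swan} no symmetric container can
fail in it.

We show that the answer for toposes is no. In Section~\ref{sec:negative} we
construct a model of ZF in which no set $Z$ of countable rank admits an
injection $T_\Sym(Z)\to Z$. The same goes for $T_\Fin$ and for the countable
power set functor (Theorem~\ref{thm:negative}). The sets of rank below
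$\omega+\omega$ in this model form a Boolean topos in which none of these
functors has a fixed point. So the failure of free algebras in toposes needs
no large cardinals, and it already occurs for unordered trees. Like Borel
determinacy~\cite{Friedman71}, the existence of these trees cannot be proved
using only countably many iterations of the power set. The model also gives
a negative answer to Swan's question whether ZF proves that every weakly
unordered tree comes from an ordered one.

We also show that, once the power set can be iterated, much less than
excluded middle is needed. In Section~\ref{sec:bound} we run Jech's argument
in a family of Boolean subtoposes simultaneously and assemble the results
into a single well-founded set. This requires a principle that we call
\rank. It follows from the Bourbaki--Witt fixed point principle, and it also
holds in realizability toposes, where that principle fails. In
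Section~\ref{sec:positive} we deduce the conclusion of
Theorem~\ref{thm:swan} from \rank, both in IZF and in toposes with universes
(Theorem~\ref{thm:positive}). It follows that symmetric containers have
initial algebras in every locally small cocomplete topos, whether or not
\wisc\ holds there.

We do not know whether IZF proves \rank, and our counterexample has no
universes. So Swan's question remains open for IZF without further
hypotheses.

\section{Constructive meta-theory}\label{sec:meta}

Section~\ref{sec:bound} uses only the logic of an elementary topos with
natural number object. We write $\Omega$ for the set of truth values and
$\Pow X$ for the power set of $X$. Section~\ref{sec:positive} also uses the
following principle.
\begin{quote}
(\rec) A family of sets can be defined by recursion along a well-founded
relation, using sums, products and power sets at each step.
\end{quote}
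This holds in IZF by Replacement. It also holds in the setting of~\cite{PS},
a topos with universes~\cite{Streicher}, where ``set'' means an element of a
universe containing $\Nat$ and $\Omega$. Section~\ref{sec:negative} takes
place in classical set theory. Results that assume excluded middle are
labelled \classical.

Relations $<$ are not assumed to be transitive. If $x'<x$, we call $x'$ a
\emph{predecessor} of $x$. The \emph{accessible} elements form the least
subset that contains an element whenever it contains all its predecessors.
The relation is \emph{well-founded} if every element is accessible. A
function $f$ is \emph{monotone} if $x'<x$ implies $f(x')<f(x)$. A set with a
monotone function to a well-founded set is itself well-founded.

We will use classical arguments through the following standard
device~\cite[A4.5]{Elephant}, the semantic form of Friedman's
translation~\cite{Friedman78}. For each $r\in\Omega$ there is a local
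operator
\[
  j_r(p)=((p\Rightarrow r)\Rightarrow r).
\]
Its sheaves form a Boolean topos $\Set_r$ with natural number object. The
associated sheaf functor $a_r:\Set\to\Set_r$ and its unit
$\eta_r:X\to a_rX$ are given by formulas in which $r$ is a parameter, so any
construction of classical higher-order logic can be carried out in $\Set_r$
for all $r$ at once.

The functor $a_r$ preserves finite limits, surjections and unions. The image
of $\eta_r$ is dense, so a statement of $\Set_r$ about all elements of $a_rX$
need only be checked for those of the form $\eta_r(x)$. For $Y\subseteq X$ we
regard $a_rY$ as a subobject of $a_rX$; then $\eta_r(x)\in a_rY$ iff
$j_r(x\in Y)$. Since $j_p(p)=p$, we have
\begin{equation}\label{eq:conservative}
  (\forall r\in\Omega.\ \eta_r(x)\in a_rY)\ \Rightarrow\ x\in Y .
\end{equation}

\section{Bounding narrow well-founded relations}\label{sec:bound}

The aim of this section is to bound the height of a well-founded relation in
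terms of its branching alone. The difficulty is that each set of predecessors
has an enumeration, but we cannot choose these enumerations simultaneously.

\begin{definition}
Let $B$ be a set. A relation $<$ on $X$ is \emph{$B$-narrow} if for every
$x\in X$ there exists a partial function from $B$ onto the set of
predecessors of $x$. It is \emph{rooted} at $\top\in X$ if every element can
be reached from $\top$ by a finite descending path.
\end{definition}

In classical logic, a \emph{prewellorder} on $X$ is a total preorder
$\sqsubseteq$ in which every non-empty subset has a least element. We write
$\equiv$ for the associated equivalence relation. The next lemma is the core
of Jech's argument~\cite{JechHC}, arranged so that it needs neither ordinals
nor Replacement. It assumes no connection between $<$ and $\sqsubseteq$.

\begin{lemma}[\classical]\label{lem:jech}
Let $K(B)=\Pow(\List(\Pow(B\times B)))$. From a rooted $B$-narrow relation
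$(X,<,\top)$ and a prewellorder $\sqsubseteq$ on $X$ one can define a function
$\ell:X\to K(B)$ such that $\ell(x)=\ell(y)$ implies $x\equiv y$.
\end{lemma}

\begin{proof}
Let $e:X\to O$ be the quotient by $\equiv$, so that $O$ is well-ordered.
Given $Y\subseteq O$ and $y\in Y$, say that $\lambda\subseteq B\times B$
\emph{locates $y$ in $Y$} if there is a partial function $q$ from $B$ onto
$\{y'\in Y\mid y'\le y\}$ with
\[
  \lambda=\{(b,b')\in\dom q\times\dom q\mid q(b)\le q(b')\}.
\]
In that case $\lambda$ determines the order type of this initial segment of
$Y$. Distinct initial segments of a well-order are not isomorphic, so
$\lambda$ locates at most one element of $Y$. If $Y$ is the image of a partial
function from $B$, then so is each of its initial segments, and hence every
element of $Y$ is located by some $\lambda$.

Define partial functions $f_s$ from $X$ to $O$ by recursion on
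$s\in\List(\Pow(B\times B))$. For the empty list put $f_s=e$. Let
$f_{\lambda::s}(x)$ be the element, if there is one, that $\lambda$ locates in
\[
  Y(x,s)=\{f_s(x')\mid x'<x,\ x'\in\dom f_s\}.
\]

We claim that if $x_k<\dots<x_1<x_0$, then $e(x_k)=f_s(x_0)$ for some $s$.
For $k=0$ take the empty list. For $k>0$, induction gives
$e(x_k)=f_s(x_1)\in Y(x_0,s)$ for some $s$. By narrowness $Y(x_0,s)$ is the
image of a partial function from $B$. So some $\lambda$ locates $e(x_k)$ in
it, and $e(x_k)=f_{\lambda::s}(x_0)$.

Now put $\ell(x)=\{s\mid f_s(\top)=e(x)\}$. This set is non-empty by the
claim, and any of its elements determines $e(x)$.
\end{proof}

Classically one applies the lemma to the comparison of ranks. That comparison
is not a prewellorder intuitionistically. Instead we use one prewellorder in
each topos $\Set_r$, and ask that together they retain enough information to
witness well-foundedness.

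\begin{definition}\label{def:ranking}
Let $(X,<)$ be well-founded, and for each $r\in\Omega$ let $\sqsubseteq_r$ be
a prewellorder on $a_rX$ in $\Set_r$. Define relations on $X$ by
\[
  x\sim y\ \Leftrightarrow\ \forall r\in\Omega.\ \eta_r(x)\equiv_r\eta_r(y),
  \qquad
  x'\prec x\ \Leftrightarrow\ \exists y.\ x'<y\wedge y\sim x .
\]
The family $(\sqsubseteq_r)_{r\in\Omega}$ is a \emph{ranking} of $X$ if
$\prec$ is well-founded.
\end{definition}

\begin{remark}\label{rem:pullback}
If $f:X\to Y$ is monotone and $Y$ has a ranking, then so does $X$. Indeed,
pulling back each $\sqsubseteq_r$ along $a_rf$ gives prewellorders for which
$f$ preserves $\sim$, and hence $\prec$.
\end{remark}

\begin{theorem}[\textbf{Uniform bound for narrow relations}]\label{thm:bound}
For each set $B$ one can define a well-founded set $\Theta_B$ with the
following property. Every rooted $B$-narrow well-founded set that has a
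ranking admits a monotone function to $\Theta_B$.
\end{theorem}

\begin{proof}
Let $K_r$ be the object $K(a_rB)$ computed in $\Set_r$, and put
$L=\prod_{r\in\Omega}K_r$. Let $\Theta_B$ consist of the pairs
$(\lhd,k)$, where $\lhd$ is a well-founded relation on $L$ and $k\in L$. The
predecessors of $(\lhd,k)$ are the pairs $(\lhd,k')$ with $k'\lhd k$. This
relation is well-founded because each $\lhd$ is.

Let $(X,<,\top)$ be as in the statement, with ranking $(\sqsubseteq_r)_r$, and
fix $r$. The functor $a_r$ takes a partial function from $B$ onto the
predecessors of $x$ to one from $a_rB$ onto the predecessors of $\eta_r(x)$.
It also takes a path from $\top$ to $x$ to a path from $\eta_r(\top)$ to
$\eta_r(x)$. By density, $a_rX$ is therefore rooted and $a_rB$-narrow in
$\Set_r$. Lemma~\ref{lem:jech}, applied in $\Set_r$ to $\sqsubseteq_r$, defines
a function $\ell_r:a_rX\to K_r$. Combining these gives
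\[
  \ell:X\to L,\qquad \ell(x)=(\ell_r(\eta_r(x)))_{r\in\Omega},
\]
and $\ell(x)=\ell(y)$ implies $x\sim y$.

Write $k'\lhd k$ if there exist $x'<x$ with $\ell(x')=k'$ and $\ell(x)=k$. We
show by $\prec$-induction on $x$ that $\ell(x)$ is $\lhd$-accessible. If
$k'\lhd\ell(x)$, then $k'=\ell(x')$ for some $x'<y$ with $\ell(y)=\ell(x)$.
Thus $y\sim x$, so $x'\prec x$ and $k'$ is accessible by the induction
hypothesis.

Every $\lhd$-predecessor of an element of $L$ lies in the image of $\ell$, so
$\lhd$ is well-founded. The function $x\mapsto(\lhd,\ell(x))$ is then monotone
from $X$ to $\Theta_B$.
\end{proof}

\begin{axiom}[\rank]
Every well-founded set has a ranking.
\end{axiom}

The \emph{Bourbaki--Witt principle} says that if every chain in a poset $P$
has a supremum, then every function $f:P\to P$ satisfying
$\forall p.\ p\le f(p)$ has a fixed point. Here a chain is a subset any two
of whose elements are comparable. The principle is provable classically
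without choice. Bauer and Lumsdaine~\cite{BL} show that it holds in every
cocomplete topos, and that it fails in realizability toposes.

\begin{proposition}\label{prop:rank}
\rank\ follows from either of these hypotheses.
\begin{enumerate}
\item\label{it:bw} The Bourbaki--Witt principle holds.
\item\label{it:dn} The strict order of every well-ordered object of
$\Set_\bot$, the topos of double negation sheaves, is well-founded in $\Set$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be well-founded.

For part~\ref{it:bw}, let $P$ consist of the pairs
$(Y,(\sqsubseteq_r)_r)$, where $Y\subseteq X$ is closed under predecessors and
$(\sqsubseteq_r)_r$ is a ranking of $Y$. Put
$(Y,\sqsubseteq)\le(Y',\sqsubseteq')$ if $Y\subseteq Y'$ and each
$\sqsubseteq'_r$ \emph{end-extends} $\sqsubseteq_r$. This means that
$\sqsubseteq'_r$ restricts to $\sqsubseteq_r$, and that
$u\sqsubseteq'_r v$ and $v\in a_rY$ together imply $u\in a_rY$.

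We first note a property of such end-extensions that does not need $\prec'$
to be well-founded. Suppose $y\sim' x$ with $x\in Y$. Then
$\eta_r(y)\in a_rY$ for all $r$, so $y\in Y$ by~\eqref{eq:conservative}, and
$y\sim x$. Hence the $\prec'$-predecessors of $x\in Y$ are just its
$\prec$-predecessors, and so
\begin{equation}\label{eq:acc}
  \text{every element of $Y$ is $\prec'$-accessible.}
\end{equation}

Now let $C\subseteq P$ be a chain, and let $Y'$ be the union of the
underlying sets of its members. In $\Set_r$ the members of $C$ give a family,
indexed by $a_rC$, of prewellordered subobjects of $a_rX$. Any two of these
are comparable under end-extension. Their union is therefore a prewellorder
$\sqsubseteq'_r$ on $a_rY'$, and it is their least common end-extension.
By~\eqref{eq:acc}, $(\sqsubseteq'_r)_r$ is a ranking of $Y'$. So $C$ has a
supremum.

Given $(Y,\sqsubseteq)\in P$, let $Y'$ be the set of elements of $X$ all of
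whose predecessors lie in $Y$. It contains $Y$ and is closed under
predecessors. Since $\Set_r$ is Boolean, $a_rY$ has a complement in $a_rY'$.
End-extend $\sqsubseteq_r$ to $\sqsubseteq'_r$ by making all elements of this
complement equivalent and placing them on top. Every $\prec'$-predecessor of
an element of $Y'$ lies in $Y$, so $\prec'$ is well-founded
by~\eqref{eq:acc}.

We have defined $f:P\to P$ with $p\le f(p)$ for all $p$. At a fixed point
$Y'=Y$, and then $Y=X$ because $X$ is well-founded.

For part~\ref{it:dn}, note that $a_rX$ is well-founded in $\Set_r$. Indeed,
let $S$ be a subobject of $a_rX$ that contains an element whenever it contains
all its predecessors. By density $\eta_r^{-1}(S)$ has the same property, so it
is all of $X$, and by density again $S=a_rX$. Let $\sqsubseteq_r$ be the
comparison of ranks in $\Set_r$, defined recursively by
\[
  u\sqsubseteq_r v\ \Leftrightarrow\
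  \forall u'<u.\ \exists v'<v.\ u'\sqsubseteq_r v'.
\]
This is a prewellorder in which each element is strictly above its
predecessors. So $(X,\prec)$ maps monotonically to the well-ordered object
$a_\bot X/{\equiv_\bot}$ of $\Set_\bot$, which is well-founded by hypothesis.
\end{proof}

\begin{example}\label{exa:real}
Excluded middle implies both hypotheses. The second also holds in any
realizability topos over a model of ZF. There the double negation sheaves are
the objects $\nabla S$ for $S$ a classical set~\cite{vanOosten}, and closed
relations between them have no computational content. Let $\alpha$ be an
ordinal, and let $e$ realize that a subobject $U$ of $\nabla\alpha$ contains
an element whenever it contains all its predecessors. Use a fixed point
combinator to find $f$ with $f\,u\simeq e\,f$ for all $u$. Transfinite
induction on $\beta<\alpha$ shows that $f\,u$ realizes $\beta\in U$. The
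passage from $e$ to $f$ does not depend on $\alpha$ or $U$, so the argument
applies to families as well.
\end{example}

\section{Initial algebras for symmetric containers}\label{sec:positive}

Throughout this section we assume \rec.

\begin{definition}\label{def:ip}
A \emph{signature} $\Sigma=(A,B)$ is a set $A$ with a family of sets
$(B(a))_{a\in A}$. A \emph{$\Sigma$-algebra} is a set $X$ with a function
$s:\sum_{a\in A}X^{B(a)}\to X$.

Following~\cite{Swan}, an \emph{image preserving equation} consists of a set
$V$, elements $a,a'\in A$, and functions $l:B(a)\to V$ and $l':B(a')\to V$
with the same image. An algebra \emph{satisfies} it if
$s(a,h\circ l)=s(a',h\circ l')$ for all $h:V\to X$. An \emph{image preserving
theory} is a signature with a set-indexed family of such equations. Its
\emph{models} are the algebras that satisfy them all.
\end{definition}

We recall some standard facts about well-founded sets; see~\cite{Taylor}. A
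relation is \emph{extensional} if elements with the same predecessors are
equal. A function $\pi:X\to Y$ is a \emph{simulation} if the predecessors of
$\pi(x)$ are exactly the elements $\pi(x')$ with $x'<x$. By induction, there
is at most one simulation from a well-founded set to an extensional one. The
quotient of a well-founded set by bisimilarity is well-founded and
extensional, and the quotient map is a simulation.

We need only one instance of \rank\ for each signature. For a well-founded
set $\Theta$, let $\Theta^+$ be $\Pow\Theta$ with the relation
\[
  u'<u\ \Leftrightarrow\ u'\text{ is inhabited}\ \wedge\
  \forall\theta\in u.\ \exists\theta'\in u'.\ \theta'<\theta .
\]
Induction on $\theta$ shows that every $u$ containing $\theta$ is accessible.
All predecessors are inhabited, so $\Theta^+$ is well-founded. Note that
every inhabited $u$ is a predecessor of $\emptyset$.

\begin{lemma}\label{lem:H}
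Let $\Sigma=(A,B)$ be a signature. Put $\bar B=\sum_{a\in A}B(a)$ and
$\Theta=\Theta_{\bar B}$, and suppose that $\Theta^+$ has a ranking. Then
there is a $\Sigma$-algebra $(H,s_H)$ with an extensional well-founded
relation, such that the set of predecessors of $s_H(a,f)$ is the image of $f$.
\end{lemma}

\begin{proof}
Use \rec\ to define sets $C_\theta$ for $\theta\in\Theta$ by
\[
  C_\theta=\Pow\Bigl(\textstyle\sum_{\theta'<\theta}C_{\theta'}\Bigr).
\]
On $C=\sum_{\theta}C_\theta$, let the predecessors of $(\theta,c)$ be the
elements of $c$. This relation is well-founded. Let $E$ be the quotient of $C$
by bisimilarity, and write $[\theta,c]$ for the class of $(\theta,c)$.

Any $X$ with a monotone function $m:X\to\Theta$ has a simulation to $E$. To
see this, define $\gamma:X\to C$ recursively by
$\gamma(x)=(m(x),\{\gamma(x')\mid x'<x\})$ and compose with the quotient map.
Also, because the quotient map is a simulation, the function
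\[
  u:E\to\Theta^+,\qquad u(e)=\{\theta\mid\exists c.\ e=[\theta,c]\}
\]
is monotone. Its values are inhabited.

Let $H$ be the least subset of $E$ that contains $e$ whenever the set of
predecessors of $e$ is the image of some $f:B(a)\to H$. By minimality, every
element of $H$ arises in this way. So $H$ is closed under predecessors, and
it is extensional, well-founded and $\bar B$-narrow.

It remains to show that for every $f:B(a)\to H$ some $e\in E$ has the image of
$f$ as its set of predecessors. Such an $e$ is unique and lies in $H$, so we
can take it to be $s_H(a,f)$.

Let $X_0\subseteq H$ be the closure of the image of $f$ under predecessors.
Form $X$ by adding a new element $\top$ whose predecessors are the values of
$f$. Then $X$ is well-founded, rooted and $\bar B$-narrow. The function
$X\to\Theta^+$ that agrees with $u$ on $X_0$ and sends $\top$ to $\emptyset$
is monotone, so $X$ has a ranking by Remark~\ref{rem:pullback}.
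Theorem~\ref{thm:bound} now gives a monotone function $X\to\Theta$, and hence
a simulation $\pi:X\to E$. The restriction of $\pi$ to $X_0$ is the inclusion,
by uniqueness of simulations. So $e=\pi(\top)$ is as required.
\end{proof}

By extensionality $s_H(a,f)$ depends only on the image of $f$. Thus $H$ is a
model of every image preserving theory over $\Sigma$. We use it to bound the
size of a solution set.

\begin{theorem}[\rank; \textbf{Initial algebras without choice}]
\label{thm:positive}
Every image preserving theory has an initial model. Every symmetric container
has an initial algebra.
\end{theorem}

\begin{proof}
Let the theory have signature $\Sigma=(A,B)$, and let $H$ be given by
Lemma~\ref{lem:H}. Use \rec\ to define
\[
  D_h=\Pow\Bigl(\textstyle\sum_{a\in A}
      \bigl(\sum_{h'<h}D_{h'}\bigr)^{B(a)}\Bigr)\quad(h\in H),
  \qquad D=\textstyle\sum_{h\in H}D_h .
\]
We claim that every model $X$ receives a homomorphism from a model whose
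carrier is a subset of $D$.

Products and subalgebras of models are models. Let $(X',s)$ be the least
subalgebra of $X\times H$, and let $\pi:X'\to H$ be the projection. The
elements $s(a,f)$ with $f:B(a)\to X'$ form a subalgebra, so every element of
$X'$ is of this form. If $x=s(a,f)$, then $\pi(x)=s_H(a,\pi\circ f)$, so
$\pi(f(b))<\pi(x)$ for all $b\in B(a)$. We can therefore define functions
$d_h:\pi^{-1}(h)\to D_h$ by recursion on $h$:
\[
  d_h(x)=\{(a,\bar f)\mid f:B(a)\to X',\ s(a,f)=x\},
  \qquad\text{where }\
  \bar f(b)=\bigl(\pi(f(b)),\,d_{\pi(f(b))}(f(b))\bigr).
\]

Each $d_h$ is injective, by induction on $h$. For suppose $d_h(x)=d_h(x')$,
and write $x=s(a,f)$. Then $(a,\bar f)\in d_h(x')$, so $x'=s(a,g)$ for some $g$
with $\bar g=\bar f$. The induction hypothesis gives $g=f$, and so $x=x'$.
Hence $X'$ injects into $D$. Since $X'$ maps homomorphically to $X$, the claim
follows.

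Let $I$ be the least subalgebra of the product of all models whose carrier is
a subset of $D$. By the claim, $I$ has a homomorphism to every model. The
equalizer of two homomorphisms out of $I$ is a subalgebra, and so is all of
$I$. Thus $I$ is initial.

Finally, let $(\mathbf{A},B)$ be a symmetric container. An
$S_{\mathbf{A},B}$-algebra is the same thing as an algebra for the signature
$(\operatorname{ob}\mathbf{A},B)$ that satisfies
$s(a,h\circ B(g))=s(a',h)$ for every morphism $g:a\to a'$ and every
$h:B(a')\to X$. These equations are image preserving because $B(g)$ is a
bijection.
\end{proof}

\begin{remark}
The definitions of $H$ and $I$ do not mention a ranking, which is used only to
prove that they work. So the proof gives a function from symmetric containers
to initial algebras. It also gives Jech's theorem in IZF${}+{}$\rank. Take
$\Sigma$ to have one operation of arity $\emptyset$ and one of arity $\Nat$.
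The Mostowski collapse of $H$ is then a set that contains $\emptyset$ and the
image of each sequence of its elements. So it contains every hereditarily
countable set.
\end{remark}

\begin{corollary}\label{cor:models}
Let the ambient set theory be ZF. Symmetric containers, and all image
preserving theories, have initial algebras
\begin{enumerate}
\item in every locally small topos with chosen small colimits;
\item in the models of IZF built in such toposes~\cite{Fourman}, and in
realizability models of IZF.
\end{enumerate}
\end{corollary}

\begin{proof}
In a cocomplete topos and its slices the Bourbaki--Witt principle
holds~\cite{BL}, so \rank\ holds by Proposition~\ref{prop:rank}. For
realizability we use Example~\ref{exa:real} instead. Since IZF proves \rec,
this gives the second part.

For the first part we must perform the recursions defining $(C_\theta)$ and
$(D_h)$ without a universe. Given a well-founded object $X$, define
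subobjects $X_\alpha$ by external recursion on ordinals, letting $X_\alpha$
consist of the elements whose predecessors lie in
$X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$. There is only a set of subobjects
of $X$, so this chain becomes stationary. By well-foundedness it does so at
$X$.

Suppose the family has been built compatibly over $X_\beta$ for all
$\beta<\alpha$. The colimit of these families is a family over $X_{<\alpha}$
that restricts to each of them, because colimits are stable under pullback.
The recursion clause then defines the family over $X_\alpha$, compatibly with
the earlier stages. So the family can be built over all of $X$.
\end{proof}

\section{A topos without unordered trees}\label{sec:negative}

We now show that \rec\ cannot be omitted, even in the presence of excluded
middle. Let $\Pow_\omega(Z)$ be the set of countable subsets of $Z$, including
the empty set. Recall the functors $T_\Sym$ and $T_\Fin$
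from~\eqref{eq:trees}.

\begin{theorem}[\classical; \textbf{No fixed points of countable rank}]
\label{thm:negative}
Every countable transitive model $M$ of ZFC has a symmetric extension $N$ in
which $\omega_1$ is regular and the following holds. If $F$ is one of
$T_\Sym$, $T_\Fin$ and $\Pow_\omega$, and $Z\in V_{\omega_1}$, then there is no
injection $F(Z)\to Z$.
\end{theorem}

The idea is to build a tower of two-element sets. Each pair consists of two
classes, modulo finite change, of choice functions for a sequence of pairs
lower down. We arrange that sets of low rank cannot distinguish the two
members of a pair high in the tower. On the other hand, an injection
$F(Z)\to Z$ would let us code every pair inside $Z$. We use the basic theory
of symmetric extensions as in~\cite[chapter~5]{JechAC}.

Work in $M$. For each countable limit ordinal $\alpha$ choose a strictly
increasing cofinal sequence $(\alpha[n])_{n\in\Nat}$, and put
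$(\alpha+1)[n]=\alpha$. Define a forest $T$ whose nodes $t$ have
\emph{heights} $|t|<\omega_1$, as follows. There is one root of each height.
A node $t$ of height $0$ is a \emph{leaf}. Any other node $t$ has distinct
children $tn$, for $n\in\Nat$, with $|tn|=|t|[n]$. It follows that
\begin{equation}\label{eq:heights}
  \text{if $|t|>\beta$, then only finitely many children of $t$ have height
  less than $\beta$.}
\end{equation}
The \emph{fan} at $t$ consists of $t$ and its children.

\begin{definition}
A \emph{support} is a subset $D\subseteq T$ that is covered by finitely many
fans, and that contains $t$ whenever it contains infinitely many children
of~$t$.

Let $G$ be the abelian group of functions $g:T\to\mathbb{Z}/2$ such that, for
every node $t$ that is not a leaf, $g(tn)=g(t)$ for all but finitely many $n$.
For a support $D$, let $G_D$ be the subgroup of functions that vanish on $D$.
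\end{definition}

Fans and finite sets are supports, and so are finite unions of supports.

\begin{lemma}\label{lem:glue}
Let $D$ and $D'$ be supports, and suppose $g\in G$ vanishes on $D\cap D'$.
Then some $h\in G_D$ agrees with $g$ on $D'$.
\end{lemma}

\begin{proof}
Define $h$ by recursion on the distance from a root. Put $h(t)=0$ if $t\in D$,
and $h(t)=g(t)$ if $t\in D'$; these clauses agree on $D\cap D'$. At any other
node let $h$ take its value at the parent, or $0$ if the node is a root.

To check that $h\in G$, let $t$ be a node that is not a leaf. Its children
outside $D\cup D'$ have value $h(t)$. If infinitely many children lie in $D$,
then $t\in D$, so they have value $0=h(t)$. If infinitely many lie in $D'$,
then $t\in D'$, so all but finitely many of them have value $g(t)=h(t)$.
\end{proof}

Let $\mathbb{P}$ be the poset of finite partial functions from the leaves to
$\mathbb{Z}/2$. The group $G$ acts on it by $(gp)(t)=p(t)+g(t)$. The subgroups
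$G_D$ generate a filter, which is normal because $G$ is abelian. We say that
$D$ \emph{supports} a name if $G_D$ fixes it.

Let $c$ be a function on the leaves that is $\mathbb{P}$-generic over $M$, and
let $N$ consist of the values of the hereditarily symmetric names. Then $N$ is
a model of ZF with $M\subseteq N\subseteq M[c]$. Since $\mathbb{P}$ has the
countable chain condition, $\omega_1$ is the same in all three models and is
regular in $N$.

\begin{lemma}\label{lem:low}
Every $x\in N$ of rank at most $\beta$ has a hereditarily symmetric name with
a support consisting of nodes of height at most $\beta+1$.
\end{lemma}

\begin{proof}
Define the rank of a name by
$\|\dot x\|=\sup\{\|\dot y\|+1\mid(p,\dot y)\in\dot x\}$. First, $x$ has a
hereditarily symmetric name of rank at most $\beta$. This is proved by
induction on $\beta$: given any hereditarily symmetric name $\dot x$ for $x$,
take
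\[
  \{(p,\dot y)\mid\dot y\text{ is hereditarily symmetric},\
     \|\dot y\|<\beta,\ p\Vdash\dot y\in\dot x\}.
\]
Any support of $\dot x$ supports this name, and its value is $x$ by the
induction hypothesis.

So it suffices to show, by induction on $\beta$, that every hereditarily
symmetric name $\dot x$ of rank at most $\beta$ has a support of the stated
kind. Let $D$ support $\dot x$, and put
\[
  D_0=\{t\in D\mid |t|\le\beta\}\cup
      \{t\in D\mid |t|=\beta+1\text{ and $t$ has infinitely many children in $D$}\}.
\]
The second set is finite, because $D$ is covered by finitely many fans. If
infinitely many children of $t$ lie in $D_0$, then $t\in D$, and infinitely
many of them have height at most $\beta$. So $|t|\le\beta+1$
by~\eqref{eq:heights}, and $t\in D_0$. Thus $D_0$ is a support.

Let $g\in G_{D_0}$ and $(p,\dot y)\in\dot x$. By the induction hypothesis,
$\dot y$ has a support consisting of nodes of height at most $\beta$. Let $D'$
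be the union of that support with $\dom p$. Then $D\cap D'\subseteq D_0$, so
Lemma~\ref{lem:glue} gives $h\in G_D$ agreeing with $g$ on $D'$. As
$g-h\in G_{D'}$ fixes both $p$ and $\dot y$, we have
\[
  (gp,g\dot y)=(hp,h\dot y)\in h\dot x=\dot x .
\]
Hence $g\dot x\subseteq\dot x$. Since $g$ is its own inverse, $g\dot x=\dot x$.
So $D_0$ supports $\dot x$.
\end{proof}

We now define the tower. For $t\in T$ and $i\in\mathbb{Z}/2$, define sets
$z_t^i$ by recursion on $|t|$:
\[
  z_t^i=
  \begin{cases}
    c(t)+i\in\{0,1\} & \text{if $t$ is a leaf,}\\[2pt]
    \{(z_{tn}^{e(n)})_{n\in\Nat}\mid
       e:\Nat\to\mathbb{Z}/2\text{ is eventually equal to }i\}
       & \text{otherwise.}
  \end{cases}
\]
By induction $z_t^0\ne z_t^1$. Put $Z_t=\{z_t^0,z_t^1\}$.

For a leaf $t$, take
$\dot z_t^i=\{(p,\emptyset)\mid t\in\dom p,\ p(t)+i=1\}$ as the name of
$z_t^i$. For other nodes use the canonical names for sequences and sets of
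names. Induction on $|t|$ gives
\begin{equation}\label{eq:flip}
  g\dot z_t^i=\dot z_t^{\,i+g(t)}\qquad(g\in G).
\end{equation}
Indeed, this is immediate at a leaf. At any other node, $g$ sends the name of
the sequence indexed by $e$ to that of the sequence indexed by
$n\mapsto e(n)+g(tn)$, and $g(tn)$ is eventually $g(t)$.

So $\{t\}$ supports $\dot z_t^i$, and the fan at $t$ supports the name of each
sequence in $z_t^i$. The canonical name of the family $(Z_t)_{t\in T}$ is fixed
by all of $G$. All these names are therefore hereditarily symmetric, and the
family $(Z_t)_{t\in T}$ belongs to $N$. If $t$ is not a leaf, the two elements
of $Z_t$ are distinct classes of $\prod_nZ_{tn}$ under eventual equality.

\begin{lemma}\label{lem:noinj}
In $N$ there is no family of injections $(\varphi_t:Z_t\to Z)_{t\in T}$ with
$Z\in V_{\omega_1}$.
\end{lemma}

\begin{proof}
Suppose there is, and let $\beta<\omega_1$ bound the ranks of the elements of
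$Z$. Let $D$ support a hereditarily symmetric name $\dot\varphi$ for the
family. Since $D$ is countable, there is a root $t\notin D$ with
$|t|>\beta+1$. By Lemma~\ref{lem:low}, $\varphi_t(z_t^0)$ has a name $\dot y$
with a support $D'$ that does not contain $t$.

Take $p\subseteq c$ forcing that $\dot\varphi_t$ is a function with
$\dot\varphi_t(\dot z_t^0)=\dot y$. Apply Lemma~\ref{lem:glue} to the constant
function $1$ and the disjoint supports $D\cup D'\cup\dom p$ and $\{t\}$. We get
$g\in G$ that fixes $\dot\varphi$, $\dot y$ and $p$ and has $g(t)=1$. By the
symmetry lemma for forcing and~\eqref{eq:flip}, $p$ also forces
$\dot\varphi_t(\dot z_t^1)=\dot y$. So $\varphi_t(z_t^0)=\varphi_t(z_t^1)$,
contradicting injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Work in $N$, and let $\iota:F(Z)\to Z$ be an injection. In each case we
construct a family of injections $\varphi_t:Z_t\to Z$. By
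Lemma~\ref{lem:noinj}, it follows that $Z\notin V_{\omega_1}$.

Suppose $F=\Pow_\omega$. Define $\varphi$ on hereditarily countable sets by
$\varphi(x)=\iota\{\varphi(y)\mid y\in x\}$. It is injective by
$\in$-induction. If $t$ is not a leaf, then each element of $Z_t$ is countable:
given one of its members, the others are obtained by changing a finite set of
coordinates. A sequence of hereditarily countable sets is hereditarily
countable. So by induction on $|t|$, the elements of $Z_t$ are hereditarily
countable, and we can let $\varphi_t$ be the restriction of $\varphi$.

Suppose $F=T_\Sym$. Every non-empty countable $S\subseteq Z$ has an
enumeration in which each element occurs infinitely often. Any two such
enumerations differ by a permutation, namely the one that matches the $k$th
occurrences of each element. Their common class in $Z^\Nat/\Sym$ determines
$S$. This gives an injection $\Pow_\omega(Z)\to T_\Sym(Z)$, and the previous
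case applies.

Suppose $F=T_\Fin$. Let $a_0$ be the image under $\iota$ of the summand $1$,
and let $a_1$ be the image of the class of the constant sequence at $a_0$.
Then $a_0\ne a_1$. We define $\varphi_t$ by recursion on $|t|$. At a leaf put
$\varphi_t(i)=a_i$. At any other node, given $z\in Z_t$, take any $\zeta\in z$.
Let $\bar\zeta_n$ be the element of $Z_{tn}$ other than $\zeta_n$, and put
\[
  \varphi_t(z)=\iota\bigl[\varphi_{t0}(\zeta_0),\varphi_{t0}(\bar\zeta_0),
     \varphi_{t1}(\zeta_1),\varphi_{t1}(\bar\zeta_1),\dots\bigr].
\]
Another choice of $\zeta\in z$ changes this sequence by finitely many
transpositions, so $\varphi_t$ is well defined. Members of the two different
elements of $Z_t$ differ in infinitely many coordinates. Since each
$\varphi_{tn}$ is injective, they give sequences that differ in infinitely
many places, and such sequences are not related by an element of $\Fin$. So
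$\varphi_t$ is injective.
\end{proof}

The bound $\omega_1$ is optimal for this model. Because $\omega_1$ is regular
in $N$, every hereditarily countable set there has countable rank. These sets
form a fixed point of $\Pow_\omega$ of rank $\omega_1$.

\begin{corollary}[\classical]\label{cor:topos}
It is provable in ZFC that there is a Boolean, well-pointed topos with natural
number object in which $T_\Sym$, $T_\Fin$ and $\Pow_\omega$ have no fixed
points. So they have neither initial algebras nor final coalgebras there. The
same is true in the free topos and in the free Boolean topos with natural
number object.
\end{corollary}

\begin{proof}
In $N$, let $\lambda$ be a limit ordinal with $\omega<\lambda\le\omega_1$. The
sets in $V_\lambda$ form a Boolean, well-pointed topos with natural number
object. This topos contains all subsets of its objects, so it computes the
three functors as $N$ does. By Theorem~\ref{thm:negative} they have no fixed
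points in it, and by Lambek's lemma they have no initial algebras or final
coalgebras.

For $\lambda=\omega+\omega$, say, the argument needs only finitely many axioms
of ZFC in $M$. By reflection, ZFC proves that these axioms have a countable
transitive model.

The three functors are definable in higher-order logic, so logical functors
commute with them. A fixed point in a free topos would therefore give one in
$V_\lambda$.
\end{proof}

For $\lambda=\omega_1$ this topos even has all the countable limits and
colimits of $N$. So the cocompleteness in Corollary~\ref{cor:models} cannot be
weakened to countable cocompleteness. For $\lambda=\omega+\omega$ we get a
model of Zermelo set theory, without choice, in which no set is as large as
its set of countable subsets.

Our last corollary answers the third open problem of~\cite{Swan}.

\begin{corollary}[\classical]
If ZF is consistent, then it does not prove that the homomorphism from ordered
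countably branching trees to weakly unordered ones is surjective.
\end{corollary}

\begin{proof}
In $N$ the initial algebra $I$ of $T_\Fin$ exists, by Theorem~\ref{thm:swan}.
An ordered tree is determined by its set of positions, so the set $W$ of
ordered trees injects into $\Pow(\List\Nat)$. If $W\to I$ were surjective,
taking fibres would give an injection of $I$ into $\Pow(\Pow(\List\Nat))$.
Then $I$ would be in bijection with a set of countable rank. As
$T_\Fin(I)\cong I$, this contradicts Theorem~\ref{thm:negative}. The relative
consistency statement follows by the usual formalization of forcing.
\end{proof}

\section{Related and future work}

The initial algebra theorems of Pitts and Steenkamp~\cite{PS}, and the more
recent ones of van den Berg~\cite{vdB}, apply to functors that preserve
colimits of a suitable shape. In~\cite{PS}, \wisc\ is what supplies that
property for symmetric containers. Our argument bounds the heights of the
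individual trees instead, and needs no preservation of colimits. It applies
where \wisc\ fails, as it can in cocomplete toposes~\cite{Roberts}. In return
it covers fewer constructions than~\cite{PS,FPS}. This is unavoidable, since
\rank\ is a theorem of ZF and so holds in the model where Blass's theory has
no initial algebra.

The idea of naming a descendant by a finite list of order types, used in
Lemma~\ref{lem:jech}, is Jech's~\cite{JechHC}. Holmes~\cite{Holmes} extended
it to other arities and Swan~\cite{Swan} to equational theories. Boolean
covers of toposes and the solution set argument are standard. What is new in
Sections~\ref{sec:bound} and~\ref{sec:positive} is the notion of ranking, and
its use to turn the labels computed in the Boolean subtoposes into an
intuitionistically well-founded relation.

The model of Section~\ref{sec:negative} elaborates the classical models of
Fraenkel and Cohen in which a sequence of pairs has no choice
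function~\cite{JechAC}. Towers of sets that cannot be captured at lower ranks
go back to Monro~\cite{Monro}. Shani~\cite{Shani} extended Monro's models
through the countable ordinals in order to separate Borel equivalence
relations, and Clemens and Coskey~\cite{CC} study iterated jumps by countable
groups for a similar purpose. For our application the tower has to consist of
sets that are hereditarily countable inside the model. The choice of fans as
supports achieves this.

The main question left open is whether IZF, or the logic of a topos with
universes, proves Theorem~\ref{thm:positive} outright. By Lemma~\ref{lem:H},
a model in which the theorem fails for a signature $\Sigma$ must contain no
ranking of the single set $\Theta_{\bar B}^+$. That set is obtained from
$\Sigma$ by finitely many power set operations. By Corollary~\ref{cor:models},
neither sheaves nor realizability over a model of ZF can produce such a
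model. It would also be good to know for which groups $\Gamma$ the functor
$T_\Gamma$ has an initial algebra in every Boolean topos with natural number
object. This holds when $\Gamma$ is trivial, and we have shown that it fails
for $\Fin$ and $\Sym$.

\end{document}
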